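\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\FF}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Kesten's theorem in locally compact groups]{Kesten's theorem for uniformly recurrent subgroups of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hardy type inequality that bounds the spectral radius of a random walk on $G/H$ from below, for any closed subgroup $H$ of a locally compact second countable group $G$. It yields Kesten's theorem for uniformly recurrent subgroups and invariant random subgroups of all such groups. For stationary random subgroups we show that Kesten's theorem holds for bi-invariant walks on Gelfand pairs, and that it fails for a finitely supported walk on a finitely generated group. The same method shows that a random walk on an infinite Ramanujan graph meets short cycles only finitely often. It lies on one at time $n$ with probability $O(n^{-3/2})$, uniformly in the graph, and this exponent is optimal.
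\end{abstract}
\maketitle

\section{Introduction}

\subsection{Kesten theorems}
Let $G$ be a locally compact second countable group with left Haar measure $dg$. We call a probability measure $\mu$ on $G$ \textbf{admissible} if it is symmetric, absolutely continuous, and its support generates a dense subgroup. Write $\Sub_G$ for the compact space of closed subgroups with the Chabauty topology, and ${}^gH=gHg^{-1}$. For $H\in\Sub_G$ let $\lambda_{G/H}$ be the quasi-regular representation on $L^2(G/H)$, and put
$$P=\lambda_G(\mu),\qquad \rho(G)=\|P\|,\qquad \rho(G/H)=\|\lambda_{G/H}(\mu)\|.$$
If $\mu$ is uniform on a finite generating set, these are the spectral radii of the Cayley graph and of the Schreier graph. One always has $\rho(G/H)\geq\rho(G)$, and $H$ is called \textbf{Ramanujan} when equality holds. It is called \textbf{tempered} if $\lambda_{G/H}$ is weakly contained in $\lambda_G$. Amenable subgroups are tempered and tempered subgroups are Ramanujan. To go back from Ramanujan to amenable one needs some homogeneity of $H$.

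An \textbf{invariant random subgroup} (IRS) is a conjugation invariant probability measure on $\Sub_G$. A \textbf{uniformly recurrent subgroup} (URS), in the sense of Glasner and Weiss \cite{GW}, is a minimal non-empty closed invariant subset of $\Sub_G$.

\begin{theorem}[Kesten \cite{Kes}; Ab\'ert, Glasner, Vir\'ag \cite{AGV14}; Fraczyk \cite{Fra}]\label{t.known}
Let $\mu$ be uniform on a finite symmetric generating set of a discrete group $G$. A Ramanujan subgroup is amenable if it is normal \cite{Kes} or, more generally, if it belongs to a URS \cite{Fra}. An almost surely Ramanujan IRS is almost surely amenable \cite{AGV14}.
\end{theorem}

The proofs in \cite{AGV14,Fra} count closed walks, which ties them to discrete groups. For Lie groups of rank one, Gekhtman and Levit \cite{GL19,GL23} obtained analogues for discrete random subgroups by estimating critical exponents.

Our main tool is an inequality valid in every locally compact second countable group (Theorem \ref{t.ineq}). For a compact set $Q$ we define a number $\kappa_Q(H)\in[0,1]$ that measures the non-amenability of $H$ visible in $H\cap Q$. We show that for all $H\in\Sub_G$ and all unit vectors $f\in L^2(G)$,
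\begin{equation}\label{e.intro}
\int_G|f(g)|^2\,\kappa_Q({}^gH)\,dg\leq C_{Q,\eps}\big(\rho(G/H)-\langle Pf,f\rangle\big)+\eps .
\end{equation}
For discrete groups there is an explicit version, which implies the main inequality of \cite{Fra} (Remark \ref{r.old}). Our applications come from the freedom to choose $f$.

\subsection{Uniformly recurrent subgroups}
The main result extends \cite[Theorem 1.4]{Fra} from finitely generated groups to locally compact ones. It needs no compact generation, unimodularity or moment condition.

\begin{theorem}\label{t.URS}
Let $\mu$ be an admissible measure on a locally compact second countable group $G$, and let $X$ be a URS of $G$. The following are equivalent.
\begin{enumerate}
\item Some $H\in X$ satisfies $\rho(G/H)=\rho(G)$.
\item The amenable subgroups form a dense $G_\delta$ subset of $X$.
\item Some $H\in X$ is amenable.
\item Every $H\in X$ is tempered.
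\end{enumerate}
\end{theorem}

It is an open problem whether amenability is a closed condition in $\Sub_G$. Caprace and Monod \cite[Theorem 2 and Corollary 4]{CM} proved that it is for a large class of groups, including discrete groups, connected groups and algebraic groups over local fields. For these groups (2) says that every member of $X$ is amenable.

Absolute continuity cannot be weakened to the usual assumption that $\mu$ is spread out. Example \ref{x.spread} shows that the theorem would then fail even for normal subgroups.

\subsection{Random subgroups}
A probability measure $\nu$ on $\Sub_G$ is a \textbf{$\mu$-stationary random subgroup} if $\mu*\nu=\nu$. For a compact subgroup $K$, one calls $(G,K)$ a Gelfand pair if the convolution algebra $L^1(K\backslash G/K)$ is commutative.

\begin{theorem}\label{t.random}
Let $\mu$ be admissible and let $\nu$ be a probability measure on $\Sub_G$. Assume that either
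\begin{enumerate}
\item $\nu$ is an IRS, or
\item $(G,K)$ is a Gelfand pair, $\mu$ is bi-$K$-invariant and $\nu$ is $\mu$-stationary.
\end{enumerate}
Then $\nu$-almost every Ramanujan subgroup is amenable.
\end{theorem}

Together with the work of Fraczyk and Gelander \cite{FG}, this has a geometric consequence (Corollary \ref{c.sym}). A locally symmetric space of non-compact type whose bottom of the spectrum equals that of its universal cover has unbounded injectivity radius. This was proved in rank one in \cite{GL23}, and for simple groups of higher rank it follows from \cite{FG}. Our argument also covers arbitrary products.

Kesten's theorem for stationary random subgroups is known for simple random walk on a free group with its standard generators \cite{LP,Fra}. It does not extend to general walks.

\begin{theorem}\label{t.counter}
The wreath product $\FF_2\wr\FF_2$ carries a finitely supported admissible measure $\mu$ and a $\mu$-stationary random subgroup that is almost surely Ramanujan and almost surely non-amenable.
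\end{theorem}

\subsection{Short cycles in Ramanujan graphs}
An infinite connected $d$-regular multigraph $\mathcal G$, $d\geq3$, is Ramanujan if its spectral radius is $\rho_d=2\sqrt{d-1}/d$. Let $\mathcal C_k$ be the set of starting points of non-backtracking closed walks of length between $1$ and $k$. Let $(X_n)$ be simple random walk from a fixed vertex, and put $q_n=\Prob(X_n\in\mathcal C_k)$. Answering a question from \cite{AGV16}, Lyons and Peres \cite[Theorem 1.2]{LP} proved that $q_n\to0$. An averaged form was reproved in \cite{Fra}. We find the optimal uniform rate.

\begin{theorem}\label{t.cycles}
There are constants $C_d,c_d>0$ such that, for every infinite $d$-regular Ramanujan graph and all $k,n\geq1$,
$$q_n\leq\frac{C_d\,kd^k}{n^{3/2}},\qquad \sum_{j\geq n}q_j\leq\frac{C_d\,kd^k}{n}.$$
Conversely, for $k=1$ and every large $n$ there is such a graph with $q_n\geq c_dn^{-3/2}$, and one with $\sum_{j\geq n}q_j\geq c_d/n$.
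\end{theorem}

In particular the walk visits $\mathcal C_k$ only finitely many times. The Borel--Cantelli lemma along dyadic times gives more: almost surely $X_n\notin\mathcal C_{\lfloor(1-\eps)\log_dn\rfloor}$ for all large $n$. When the cogrowth is strictly below $\sqrt{d-1}$, the summability of $q_n$ can be seen by counting closed walks; compare the dissipativity criterion in \cite{GKN}. The content of the theorem is the critical case and the uniform rate. It does not replace \cite[Theorem 1.1]{LP}, which treats cycles of all lengths at once.

\subsection{Organisation of the paper}
In Section \ref{s.ineq} we prove \eqref{e.intro}. We push a function from $G$ to $G/H$ by taking its $L^2$-norm on each coset. This is the device behind Herz's majorization principle \cite{Herz}, and it was used for Riemannian coverings by Ballmann, Matthiesen and Polymerakis \cite{BMP}. What we add is a lower bound, uniform in $H$, on the loss in that comparison. Section \ref{s.URS} contains the proof of Theorem \ref{t.URS}, and Section \ref{s.random} those of Theorems \ref{t.random} and \ref{t.counter}. Theorem \ref{t.cycles} is proved in Section \ref{s.cycles}.

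\section{A Hardy inequality for the spectral radii}\label{s.ineq}

Throughout, $\mu$ is admissible and $Q$ denotes a compact symmetric subset of $G$ containing $e$. A self-adjoint operator on an $L^2$-space that preserves positivity has norm equal to the supremum of its quadratic form on non-negative unit vectors. We use this without comment. Define
$$\kappa_Q(H)=\frac14\inf_{v\in L^2(G),\ \|v\|=1}\ \sup_{h\in H\cap Q}\|\lambda_G(h)v-v\|^2 .$$

\begin{lemma}\label{l.kappa}
\begin{enumerate}
\item $\kappa_Q$ increases with $Q$, and $\kappa_Q({}^gH)=\kappa_{g^{-1}Qg}(H)$.
\item $\kappa_Q$ is upper semicontinuous on $\Sub_G$.
\item $4\kappa_Q(H)\leq\sup_{h\in H\cap Q}\|\lambda_H(h)u-u\|^2$ for every unit vector $u\in L^2(H)$.
\item $H$ is amenable if and only if $\kappa_Q(H)=0$ for all $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For fixed $v$ and $t$, the supremum in the definition is less than $t$ exactly when $H$ misses the compact set $\{h\in Q:\|\lambda_G(h)v-v\|^2\geq t\}$. This is an open condition on $H$, which gives (2). The restriction of $\lambda_G$ to $H$ is a multiple of $\lambda_H$. This gives (3), and it reduces (4) to the Hulanicki--Reiter theorem \cite[Theorem G.3.2]{BHV}.
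\end{proof}

Put $\sigma=\sum_{n\geq1}2^{-n}\mu^{*n}$.

\begin{lemma}\label{l.sigma}
On each compact set, $\sigma$ dominates a positive multiple of the Haar measure.
\end{lemma}

\begin{proof}
Choose a non-zero positive measure $\alpha\leq\mu$ with bounded, compactly supported density, and let $\check\alpha$ be its image under inversion. Then $\alpha*\check\alpha\leq\mu^{*2}$ has a continuous density that is positive at $e$. So $\mu^{*2}\geq c\,dg$ on an open neighbourhood $U$ of $e$. Hence the density of $\sigma$ is at least $c\sum_{j\geq1}2^{-j-2}\mu^{*j}(gU^{-1})$. This function of $g$ is lower semicontinuous. It is everywhere positive, because the supports of the $\mu^{*j}$ have dense union.
\end{proof}

\begin{theorem}\label{t.ineq}
For every $Q$ and $\eps>0$ there is a constant $C=C(G,\mu,Q,\eps)$ such that, for all $H\in\Sub_G$ and $f\in L^2(G)$,
$$\int_G|f(g)|^2\kappa_Q({}^gH)\,dg\leq C\big(\rho(G/H)\|f\|^2-\langle Pf,f\rangle\big)+\eps\|f\|^2 .$$
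If $\mu$ has a bounded, compactly supported density, one may take $\eps=0$.
\end{theorem}

\begin{proof}
Replacing $f$ by $|f|$ does not increase the right side, and both sides are continuous in $f$. So we assume that $f\in C_c(G)$ and $f\geq0$. Write
$$\rho=\rho(G)>0,\quad \rho_H=\rho(G/H),\quad P_H=\lambda_{G/H}(\mu),\quad E=\rho_H\|f\|^2-\langle Pf,f\rangle .$$

\textbf{Step 1.} We push $f$ down to $G/H$, using the standard model of induced representations \cite[\S2.6, \S6.1]{Fol}. Let $\chi=\Delta_H/\Delta_G$ be the ratio of the modular functions on $H$. Functions $\Psi$ on $G$ with $\Psi(gh)=\chi(h)\Psi(g)$ have a positive, left invariant integral $\oint\Psi$ over $G/H$, and
\begin{equation}\label{e.weil}
\int_G\phi(g)\,dg=\oint\Big(\int_H\phi(gh)\chi(h)^{-1}dh\Big).
\end{equation}
The representation $\lambda_{G/H}$ acts by left translation on the functions $\Phi$ with $\Phi(gh)=\chi(h)^{1/2}\Phi(g)$ and $\|\Phi\|^2=\oint|\Phi|^2<\infty$.

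Define $f_g\in L^2(H)$ by $f_g(h)=\chi(h)^{-1/2}f(gh)$. Put $F(g)=\|f_g\|$, and $u_g=f_g/F(g)$ when $F(g)>0$. Then $\|F\|=\|f\|$, and for $h\in H$
\begin{equation}\label{e.equiv}
F(gh)=\chi(h)^{1/2}F(g),\qquad u_{gh}=\lambda_H(h^{-1})u_g .
\end{equation}
Consider the defect
$$D(g,g')=F(g)F(g')-\langle f_g,f_{g'}\rangle=\tfrac12F(g)F(g')\|u_g-u_{g'}\|^2\geq0,$$
which vanishes if $F(g)F(g')=0$. By \eqref{e.weil} and the symmetry of $\mu$,
\begin{equation}\label{e.defect}
\int\oint D(g,sg)\,d\mu^{*n}(s)=\langle P_H^nF,F\rangle-\langle P^nf,f\rangle .
\end{equation}
In particular $\langle P_HF,F\rangle\geq\langle Pf,f\rangle$. As $f$ is arbitrary, this proves $\rho\leq\rho_H$.

\textbf{Step 2.} We bound two quantities by $E$. For $|t|\leq\rho_H\leq1$ we have $\rho_H^n-t^n\leq n(\rho_H-t)$. By the spectral theorem, the right side of \eqref{e.defect} is at most $\rho_H^n\|f\|^2-\langle P^nf,f\rangle\leq nE$. So the function $J(g)=\int D(g,sg)\,d\sigma(s)$ satisfies
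\begin{equation}\label{e.J}
\oint J\leq2E .
\end{equation}
Next, let $R=\rho_HF-P_HF$. Since $0\leq\rho_H-P_H\leq2$,
\begin{equation}\label{e.R}
\|R\|^2\leq2\langle R,F\rangle\leq2E .
\end{equation}

\textbf{Step 3.} We bound $J$ from below. Write $\mu=\alpha+\beta$ with $\alpha,\beta\geq0$, where $\alpha$ has a bounded, compactly supported density and $\beta(G)\leq\eps\rho/2$. If $\mu$ itself has such a density, take $\beta=0$. The measures $\alpha*\delta_k$, $k\in Q$, have uniformly bounded densities supported in one compact set. By Lemma \ref{l.sigma} there is $M$, independent of $H$ and $f$, such that $\alpha*\delta_k\leq M\sigma$ for all $k\in Q$. Put
$$\bar F(g)=\int F(sg)\,d\alpha(s),\qquad \kappa(g)=\kappa_Q({}^gH).$$

Fix $g$ with $F(g)>0$ and $h\in H\cap g^{-1}Qg$. The number $\|\lambda_H(h)u_g-u_g\|$ does not change when $h$ is inverted, so in estimating it we may assume $\chi(h)\geq1$. Let $k=ghg^{-1}\in Q$, so that $skg=sgh$. If $F(sg)>0$, then \eqref{e.equiv} gives $F(skg)\geq F(sg)$ and $u_{skg}=\lambda_H(h^{-1})u_{sg}$. Therefore
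$$\|\lambda_H(h^{-1})u_g-u_g\|\leq\|u_g-u_{sg}\|+\|u_{skg}-u_g\| .$$
Squaring, we get
$$F(g)F(sg)\|\lambda_H(h)u_g-u_g\|^2\leq4D(g,sg)+4D(g,skg),$$
and this holds trivially when $F(sg)=0$. The integral of the right side against $d\alpha(s)$ is at most $8MJ(g)$, whatever $h$ is. Taking the supremum over $h$ and using Lemma \ref{l.kappa}(1) and (3), we find $\kappa F\bar F\leq2MJ$. By \eqref{e.J},
\begin{equation}\label{e.bar}
\oint\kappa F\bar F\leq4ME .
\end{equation}

\textbf{Step 4.} We replace $\bar F$ by $F$. By the definition of $R$,
$$\rho F(g)\leq\rho_HF(g)=\bar F(g)+\int F(sg)\,d\beta(s)+R(g).$$
Multiply by $\kappa F$ and integrate. Since $0\leq\kappa\leq1$, we have $\kappa F|R|\leq\frac\rho2\kappa F^2+\frac1{2\rho}R^2$. With \eqref{e.R} and \eqref{e.bar} this gives
$$\frac\rho2\oint\kappa F^2\leq4ME+\beta(G)\|f\|^2+\frac E\rho .$$
The function $\kappa$ is right $H$-invariant, so $\oint\kappa F^2=\int_G\kappa f^2$. The theorem follows with $C=8M/\rho+2/\rho^2$.
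\end{proof}

For discrete groups Step 1 alone gives an explicit inequality.

\begin{proposition}\label{p.discrete}
Let $G$ be countable and put $V(L)=\mu(L)-\|\lambda_L(\mu|_L)\|$ for $L\in\Sub_G$. Then for all $H\in\Sub_G$ and $f\in\ell^2(G)$,
$$\langle Pf,f\rangle+\sum_{g\in G}|f(g)|^2V({}^gH)\leq\rho(G/H)\|f\|^2 .$$
\end{proposition}

\begin{proof}
In \eqref{e.defect} take $n=1$ and keep only the terms with $s\in{}^gH$. For these $f_{sg}=\lambda_H(g^{-1}s^{-1}g)f_g$, so $\sum_{s\in{}^gH}\mu(s)D(g,sg)\geq F(g)^2V({}^gH)$.
\end{proof}

\begin{remark}\label{r.old}
Let $\mu$ be uniform on a finite set $S$, and write $\rho=\rho(G)$. Let $a(g)=|S\cap{}^gH|$, and let $r(g)$ be the spectral radius of the uniform measure on $S\cap{}^gH$, with $r=1$ if $a=0$. Let $m_n$ be the law of the walk $(w_t)$ at a uniform time in $\{1,\dots,2n\}$, conditioned on $w_{2n}=w_0=e$. The inequality of \cite[Theorem 2.1]{Fra} reads
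$$\log\rho(G/H)-\log\rho\geq\frac1{|S|^2\rho^2}\limsup_{n\to\infty}\int a\log(1/r)\,dm_n .$$
It follows from Proposition \ref{p.discrete} with $f=\sqrt{m_n}$, by a Donsker--Varadhan type argument.

The product $\prod_{t=1}^{2n}f(w_t)/Pf(w_{t-1})$, with $0/0=0$, has mean at most $1$. On closed walks it equals $\prod_{t=1}^{2n}(f/Pf)(w_t)$. Using Jensen's inequality twice,
$$\log\langle Pf,f\rangle\geq\int\log(Pf/f)\,dm_n\geq\frac{\log\mu^{*2n}(e)}{2n}\longrightarrow\log\rho .$$
Hence $\log(\rho(G/H)/\rho)\geq\limsup\int\log(1+V/\rho)\,dm_n$, where $V=a(1-r)/|S|$. Since $ar\leq|S|\rho$, concavity gives $\log(1+V/\rho)\geq\frac{ar}{|S|\rho}\log(1/r)$. Finally, $r\geq|S|^{-1/2}\geq1/(|S|\rho)$.
\end{remark}

\section{Application to uniformly recurrent subgroups}\label{s.URS}

We use Fell's theorem that $H\mapsto\lambda_{G/H}$ is continuous from the Chabauty topology to the Fell topology \cite[Theorem 4.2]{Fell}. It implies that $H\mapsto\|\lambda_{G/H}(\phi)\|$ is lower semicontinuous for every $\phi\in L^1(G)$. Thus the Ramanujan subgroups form a closed invariant subset of $\Sub_G$, and so do the tempered subgroups.

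\begin{proof}[Proof of Theorem \ref{t.URS}]
The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(1) are immediate. If $H$ is amenable then $1_H$ is weakly contained in $\lambda_H$, and inducing to $G$ shows that $H$ is tempered. By minimality, (3) implies (4).

Assume (1) and let $H\in X$ be Ramanujan. By Lemma \ref{l.kappa}(2) the set
$$O(Q,\eta)=\{L\in X:\kappa_Q(L)<\eta\}$$
is open in $X$ for all $Q$ and $\eta>0$. We claim that it is dense.

Let $W\subset X$ be open and non-empty. By minimality and compactness there are $t_1,\dots,t_m\in G$ such that every $L\in X$ has ${}^{t_i}L\in W$ for some $i$. Put $Q'=\bigcup_it_i^{-1}Qt_i$. Apply Theorem \ref{t.ineq} to $Q'$, with $\eps=\eta/2$ and a unit vector $f$ such that $C(\rho(G)-\langle Pf,f\rangle)<\eta/2$. It shows that some conjugate $L$ of $H$ has $\kappa_{Q'}(L)<\eta$. Choose $i$ with ${}^{t_i}L\in W$. Then
$$\kappa_Q({}^{t_i}L)=\kappa_{t_i^{-1}Qt_i}(L)\leq\kappa_{Q'}(L)<\eta,$$
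which proves the claim.

Choose a sequence $Q_j$ such that every compact set lies in some $Q_j$. By Lemma \ref{l.kappa}(4), the amenable members of $X$ form the set $\bigcap_{j,n}O(Q_j,1/n)$. Baire's theorem gives (2).
\end{proof}

\begin{corollary}
Let $X\subset\Sub_G$ be non-empty, closed and invariant. Then $\inf_{H\in X}\rho(G/H)=\rho(G)$ if and only if $X$ contains an amenable subgroup. In particular, every Ramanujan subgroup has conjugates converging to an amenable subgroup.
\end{corollary}

\begin{proof}
The infimum is attained, by lower semicontinuity. If it equals $\rho(G)$, the Ramanujan members of $X$ form a non-empty closed invariant set. This set contains a URS, to which Theorem \ref{t.URS} applies. The converse is clear.
\end{proof}

Both counterexamples in this paper use the following form of the Birman--Schwinger principle.

\begin{lemma}\label{l.BS}
Let $B$ be a bounded self-adjoint operator, $\Pi$ an orthogonal projection and $c>0$. If $\|\Pi(z-B)^{-1}\Pi\|\leq1/c$ for all $z>\|B\|$, then $B+c\Pi\leq\|B\|$.
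\end{lemma}

\begin{proof}
The operator $(z-B)^{-1/2}\Pi(z-B)^{-1/2}$ has the same norm as $\Pi(z-B)^{-1}\Pi$. Hence $c\Pi\leq z-B$. Let $z$ decrease to $\|B\|$.
\end{proof}

\begin{example}\label{x.spread}
Let $L=\mathrm{PSL}_2(\mathbb R)$, let $K$ be the stabiliser of a point $o\in\mathbb H^2$, and let $\Pi$ be the projection onto the $K$-invariant vectors of $\lambda_L$. The norm of $\Pi\lambda_L(g)\Pi$ is bounded by the Harish-Chandra function \cite{CHH}, so it is $O(e^{-d(o,go)/3})$. Choose a Schottky subgroup $\Gamma\cong\FF_2$ with $d(o,\gamma o)\geq4|\gamma|$ for all $\gamma\in\Gamma$. Then $\sum_{\gamma\in\Gamma}\|\Pi\lambda_L(\gamma)\Pi\|<\infty$.

Let $\tau$ be uniform on the four standard generators of $\Gamma$, so that $\|\lambda_L(\tau)\|=\rho_4$. The Green function $\sum_nz^{-n-1}\tau^{*n}(\gamma)$ of the tree is bounded uniformly in $\gamma$ and $z>\rho_4$ \cite[Lemma 1.24]{Woe}. By Lemma \ref{l.BS}, $\lambda_L(\tau)+c\Pi\leq\rho_4$ for some $c>0$.

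Let $\beta$ be a bi-$K$-invariant admissible measure on $L$. Then $\lambda_L(\beta)\leq\Pi$. Let $\beta'$ be an admissible measure on $N=\FF_2$. On $G=N\times L$ consider
$$\mu=\frac1{1+c}\big(\delta_e\otimes\tau+c\,\beta'\otimes\beta\big).$$
This measure is symmetric and has an absolutely continuous part that generates $G$. Yet
$$\rho(G/N)=\frac{\|\lambda_L(\tau+c\beta)\|}{1+c}\leq\frac{\rho_4}{1+c}\leq\rho(G),$$
so the non-amenable normal subgroup $N$ is Ramanujan.
\end{example}

\section{Application to random subgroups}\label{s.random}

\begin{proof}[Proof of Theorem \ref{t.random}]
The Ramanujan subgroups form an invariant Borel set, and we may assume that it has positive measure. Conditioning on it preserves invariance and stationarity, so we assume that it has full measure.

It is enough to find unit vectors $f\geq0$ with $\langle Pf,f\rangle$ arbitrarily close to $\rho(G)$, such that the measure $\tau=f^2dg$ satisfies $\tau*\nu=\nu$. Indeed, integrating Theorem \ref{t.ineq} against $\nu$ then gives
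$$\int\kappa_Q\,d\nu\leq C\big(\rho(G)-\langle Pf,f\rangle\big)+\eps .$$
So $\kappa_Q=0$ almost surely for each $Q$, and Lemma \ref{l.kappa}(4) applies. In case (1) we have $\tau*\nu=\nu$ for every $f$.

In case (2), let $f_0\in C_c(G)$ be a non-negative unit vector and put
$$f(g)=\Big(\int_K\int_Kf_0(kgk')^2\,dk\,dk'\Big)^{1/2}.$$
This is a bi-$K$-invariant unit vector in $C_c(G)$. The operator $P$ commutes with left and right translations by $K$, so the Cauchy--Schwarz inequality gives $\langle Pf,f\rangle\geq\langle Pf_0,f_0\rangle$.

To see that $\tau*\nu=\nu$ we use the extreme point argument of Choquet and Deny. By Lemma \ref{l.sigma} we can write $\sigma=c\tau+(1-c)\tau'$, with $0<c<1$ and $\tau'$ an absolutely continuous bi-$K$-invariant probability measure. Both $\tau$ and $\tau'$ commute with $\sigma$, so they preserve the compact convex set of $\sigma$-stationary measures on $\Sub_G$. An extreme point $\omega$ of this set satisfies $\omega=c\,\tau*\omega+(1-c)\tau'*\omega$, hence $\tau*\omega=\omega$. By the Krein--Milman theorem $\tau$ fixes the whole set, which contains $\nu$.
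\end{proof}

\begin{corollary}\label{c.sym}
Let $G$ be a connected centre-free semisimple Lie group without compact factors, with symmetric space $Y=G/K$. Let $\Gamma<G$ be discrete. If the Laplacians of $\Gamma\backslash Y$ and $Y$ have the same bottom of the spectrum $\lambda_0$, then some sequence of conjugates of $\Gamma$ converges to the trivial subgroup.
\end{corollary}

\begin{proof}
Let $\mu$ be the heat kernel at time one. Then $\rho(G/\Gamma)=e^{-\lambda_0(\Gamma\backslash Y)}$, so $\Gamma$ is Ramanujan. We use two results of Fraczyk and Gelander. First, the closure of the conjugacy class of $\Gamma$ supports a $\mu$-stationary random subgroup $\nu$ that is almost surely discrete \cite[Theorem 1.6 and \S3]{FG}. We may take $\nu$ ergodic. Second, an ergodic discrete stationary random subgroup is either trivial, or almost surely meets a non-trivial semisimple factor of $G$ in a Zariski dense subgroup of that factor \cite[Theorem 6.5]{FG}.

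In the second case the random subgroup is non-amenable, by the Tits alternative. But it is almost surely Ramanujan and $(G,K)$ is a Gelfand pair, so this contradicts Theorem \ref{t.random}. Hence $\nu=\delta_{\{e\}}$.
\end{proof}

We turn to Theorem \ref{t.counter}. Let $\FF=\FF_2$, with standard symmetric generating set $S$. Let $p$ be a symmetric probability measure with support $S$ that is \emph{not} uniform. Write $P_\FF\psi(v)=\sum_sp(s)\psi(vs)$ and $\rho_\FF=\|P_\FF\|<1$. Let $\omega$ be the hitting measure of the $p$-walk on the space $\partial\FF$ of infinite reduced words. It is $p$-stationary.

The next lemma produces sets that are large for the walk but have no effect on the spectral radius. A related discrepancy, between random walks and volume growth, was found by Tanaka \cite{Tan}. The Green function identities in the proof are classical \cite{Woe}.

\begin{lemma}\label{l.thin}
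There are a Borel set $A\subset\partial\FF$ with $\omega(A)\geq1/2$ and a constant $c>0$ such that, for every $\xi\in\partial\FF$, the set $B_\xi=\{v\in\FF:v^{-1}\xi\in A\}$ satisfies $P_\FF+c\one_{B_\xi}\leq\rho_\FF$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Call $w:\FF\to(0,\infty)$ a weight if it is multiplicative along reduced words and $w(s)=w(s^{-1})$ for $s\in S$. Put $\Theta(w)=\sum_{s\in S}w(s)/(1+w(s))$. We claim that $\Sigma=\sum_gw(g)$ is finite if and only if $\Theta(w)<1$.

Let $\Sigma_s$ be the sum over the words beginning with $s$, so that $\Sigma_s=\Sigma_{s^{-1}}$. If $\Sigma<\infty$, then $\Sigma_s=w(s)(\Sigma-\Sigma_s)$. Thus $\Sigma=1+\Theta(w)\Sigma$ and $\Theta(w)<1$. Conversely, suppose $\Theta(w)<1$. By induction on $n$, the words of length at most $n$ contribute at most $(1-\Theta(w))^{-1}w(s)/(1+w(s))$ to $\Sigma_s$. This proves the claim.

\textbf{Step 2.} For $z>\rho_\FF$ let $\mathsf G_z(g)=\sum_nz^{-n-1}p^{*n}(g)$. The kernel of $(z-P_\FF)^{-1}$ is $\mathsf G_z(u^{-1}v)$. We have $\mathsf G_z=\mathsf G_z(e)x_z$, where
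$$x_z(g)=\sum_nz^{-n}\,\Prob(\text{the walk first visits $g$ at time $n$}).$$
Since the Cayley graph is a tree, $x_z$ is a weight. Evaluating $(z-P_\FF)\mathsf G_z=\delta_e$ at $e$ and at $s\in S$ gives
\begin{equation}\label{e.green}
p(s)\big(x_z(s)^{-1}-x_z(s)\big)=\mathsf G_z(e)^{-1}.
\end{equation}
In particular $x_z(s)<1$. Let $x$ be the increasing limit of $x_z$ as $z\downarrow\rho_\FF$, and let $y=x_1$. We have $\mathsf G_z\in\ell^2$ for $z>\rho_\FF$ and $\mathsf G_z\in\ell^1$ for $z>1$. So Step 1 gives $\Theta(x^2)\leq1$ and $\Theta(y)\leq1$. The first bound forces $x(s)<1$ for all $s$. By \eqref{e.green}, $\gamma=\sup_z\mathsf G_z(e)$ is therefore finite.

Suppose $y=x^2$. Dividing \eqref{e.green} at $z=1$ by its limit at $\rho_\FF$ shows that $x(s)^{-1}+x(s)$ does not depend on $s$. Then neither do $x(s)$ and $p(s)$, contrary to our assumption. So $y\neq x^2$. The function $t\mapsto e^t/(1+e^t)$ is strictly convex for $t<0$, hence the geometric mean $w=x\sqrt y$ of $x^2$ and $y$ satisfies $\Theta(w)<1$. By Step 1 there is $\theta>1$ with
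$$M=\sum_g\theta^{|g|}w(g)<\infty .$$

\textbf{Step 3.} Call a word $g$ good if $x(g)\leq2M\sqrt{y(g)}$. Let $A$ be the set of infinite words all of whose prefixes are good. The $\omega$-probability of beginning with $g$ is at most the probability $y(g)$ of visiting $g$. If $g$ is not good, then $y(g)\leq w(g)/2M$. Hence $\omega(A)\geq1/2$. Moreover,
\begin{equation}\label{e.good}
\sum_{g\text{ good},\ |g|=n}x(g)^2\leq2M\sum_{|g|=n}w(g)\leq2M^2\theta^{-n}.
\end{equation}

Fix $\xi$. For $n\geq0$ define $T_n:\ell^2(B_\xi)\to\ell^2(\FF)$ by $T_n\delta_v=x(g)\delta_{vg}$, where $g$ is the prefix of length $n$ of $v^{-1}\xi$. The point $v$ is determined by $vg$ and $g$, so the Cauchy--Schwarz inequality and \eqref{e.good} give $\|T_n\|^2\leq2M^2\theta^{-n}$. Thus $T=\sum_nT_n$ is bounded uniformly in $\xi$.

Let $u,v\in B_\xi$, and let $m$ be the vertex where the rays from $u$ and $v$ to $\xi$ merge. Then
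$$\langle T\delta_u,T\delta_v\rangle\geq x(u^{-1}m)\,x(v^{-1}m)=x(u^{-1}v)\geq\gamma^{-1}\mathsf G_z(u^{-1}v).$$
All these kernels are non-negative, so $\|\one_{B_\xi}(z-P_\FF)^{-1}\one_{B_\xi}\|\leq\gamma\|T\|^2$. Lemma \ref{l.BS} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.counter}]
Let $\Lambda=\FF_2$, and let $p'$ be a finitely supported admissible measure on $\Lambda$ with spectral radius $\rho_\Lambda$. Let $G=(\bigoplus_{v\in\FF}\Lambda_v)\rtimes\FF$, where each $\Lambda_v$ is a copy of $\Lambda$. Regard $p'$ as a measure on $\Lambda_e$. Take $A$ and $c$ from Lemma \ref{l.thin}, choose $\eps>0$ with $\eps\leq c(1-\eps)$, and put
$$\mu=(1-\eps)p+\eps p',\qquad H_\xi=\bigoplus_{v\in B_\xi}\Lambda_v .$$
The group $G$ acts on $\partial\FF$ through $\FF$, and $\omega$ is $\mu$-stationary. The Borel map $\xi\mapsto H_\xi$ is $G$-equivariant, because $B_{t\xi}=tB_\xi$ for $t\in\FF$ and the base group normalises each $\Lambda_v$. Condition $\omega$ on the invariant set $\FF A=\{\xi:B_\xi\neq\emptyset\}$ and push it forward. This gives a $\mu$-stationary random subgroup that almost surely contains a copy of $\Lambda$. It remains to prove that each $H_\xi$ is Ramanujan.

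By inversion we may use the right action of $G$ on $H_\xi\backslash G=(\bigoplus_{v\notin B_\xi}\Lambda_v)\times\FF$. The measure $p$ acts as $P_\FF$ in the second coordinate. The group $\Lambda_e$ preserves the fibre over each $v\in\FF$. It acts on this fibre trivially if $v\in B_\xi$ and freely otherwise. So the Markov operator of $\mu$ is at most
$$I\otimes\big((1-\eps)P_\FF+\eps\rho_\Lambda+\eps\one_{B_\xi}\big)\leq(1-\eps)\rho_\FF+\eps\rho_\Lambda .$$

On the other hand, let $\psi\in\ell^2(\FF)$ be a unit vector with finite support $Z$, and let $\eta\in\ell^2(\Lambda)$ be a unit vector. The unit vector
$$f(\phi,v)=\psi(v)\prod_{u\in Z}\eta(\phi_u)\prod_{u\notin Z}\delta_e(\phi_u)$$
in $\ell^2(G)$ satisfies $\langle f*\mu,f\rangle=(1-\eps)\langle P_\FF\psi,\psi\rangle+\eps\langle\eta*p',\eta\rangle$. Hence
$$\rho(G)\geq(1-\eps)\rho_\FF+\eps\rho_\Lambda\geq\rho(G/H_\xi),$$
and $H_\xi$ is Ramanujan.
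\end{proof}

\section{Short cycles along random walks}\label{s.cycles}

Let $\mathcal G$ be an infinite $d$-regular Ramanujan graph, and write $b=d-1$ and $\rho=\rho_d$. We allow ordinary loops, which add $2$ to the degree. We also allow the loops of \cite{LP}, which add $1$ and are their own reversals. Let $\pi:\mathbb T_d\to\mathcal G$ be the universal cover, rooted at a lift $o$ of $X_0$, and write $|y|$ for the distance from $o$ to $y$. Let $p_m$ be the proportion of the sphere $\{|y|=m\}$ that lies over $\mathcal C_k$.

\begin{lemma}\label{l.sphere}
For every $n\geq0$ we have $\displaystyle\sum_{m\geq n}p_m\leq\frac{72\,kd^k}{(1-\rho)^2(n+1)}$.
\end{lemma}

\begin{proof}
Let $P_{\mathbb T}$ and $P_{\mathcal G}$ be the two Markov operators.

\textbf{Step 1.} We choose a test function. The spherical function $\Xi(m)=(1+\frac{d-2}dm)b^{-m/2}$ satisfies $P_{\mathbb T}\Xi=\rho\,\Xi$ and $\Xi(m+1)\leq\rho\,\Xi(m)$. For $\eta>0$ put
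$$\psi(m)=\Big(\min\Big\{1,\frac{n+1}{m+1}\Big\}-\eta\Big)_+,\qquad f(y)=\Xi(|y|)\psi(|y|).$$
Then $f$ has finite support, and
\begin{equation}\label{e.decay}
f(y')\leq\rho f(y)\quad\text{whenever }|y'|>|y| .
\end{equation}
There are $db^m$ edges between the spheres of radii $m$ and $m+1$. The ground state transform therefore gives
\begin{align*}
\rho\|f\|^2-\langle P_{\mathbb T}f,f\rangle&=\sum_{m\geq0}b^m\,\Xi(m)\Xi(m+1)\big(\psi(m)-\psi(m+1)\big)^2\\
&\leq\sum_{m\geq n}\frac{(n+1)^2}{(m+1)(m+2)}=n+1 .
\end{align*}

\textbf{Step 2.} We push $f$ down to $\mathcal G$. Let $F(x)^2=\sum_{\pi(y)=x}f(y)^2$. A walk $w$ from $x$ to $x'$ induces, by lifting, a bijection $\theta_w:\pi^{-1}(x)\to\pi^{-1}(x')$. By the Cauchy--Schwarz inequality,
$$D(w)=F(x)F(x')-\sum_{\pi(y)=x}f(y)f(\theta_wy)\geq0 .$$
Since $\|P_{\mathcal G}\|=\rho$, we obtain as in Step 2 of the proof of Theorem \ref{t.ineq}
\begin{equation}\label{e.walks}
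d^{-\ell}\sum_{w\text{ of length }\ell}D(w)=\langle P_{\mathcal G}^\ell F,F\rangle-\langle P_{\mathbb T}^\ell f,f\rangle\leq\ell(n+1).
\end{equation}

\textbf{Step 3.} Let $w$ be a non-empty non-backtracking closed walk at $x$, and let $\theta=\theta_w$. We claim that $D(w)\geq\frac14(1-\rho)^2F(x)^2$. As $\theta$ permutes the fibre,
$$D(w)=\frac14\sum_{\pi(y)=x}\Big(\big(f(y)-f(\theta y)\big)^2+\big(f(y)-f(\theta^{-1}y)\big)^2\Big).$$
For each $y$ we have $\theta^{\pm1}y=\gamma^{\pm1}y$ for a non-trivial deck transformation $\gamma$, whose conjugacy class does not depend on $y$.

Suppose that $\gamma$ is a translation of length $t\geq1$, and let $r$ be the distance from $y$ to its axis. Then $d(y,\gamma^{\pm1}y)=t+2r$ and $d(\gamma^{-1}y,\gamma y)=2t+2r$. The four point condition in the tree gives $\max(|\theta y|,|\theta^{-1}y|)\geq|y|+t$. The claim now follows from \eqref{e.decay}.

Otherwise $\gamma$ inverts an edge. Then $|y|$ and $|\theta y|$ have different parity, and \eqref{e.decay} gives $|f(y)-f(\theta y)|\geq(1-\rho)\max(f(y),f(\theta y))$. The claim follows again.

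\textbf{Step 4.} Sum \eqref{e.walks} over $\ell\leq k$ with weights $d^\ell$, and use $\sum_{\ell\leq k}\ell d^\ell\leq2kd^k$. By Step 3,
$$\sum_{\pi(y)\in\mathcal C_k}f(y)^2=\sum_{x\in\mathcal C_k}F(x)^2\leq\frac{8kd^k(n+1)}{(1-\rho)^2}.$$
The sphere of radius $m$ has at least $b^m$ points, and $b^m\Xi(m)^2\geq(m+1)^2/9$. So the limit of the left side as $\eta\to0$ is at least $\frac19(n+1)^2\sum_{m\geq n}p_m$.
\end{proof}

\begin{lemma}\label{l.sharp}
For every large $N$ there is an infinite $d$-regular Ramanujan graph for which, with $k=1$, we have $p_N\geq1/(3b(N+3))$.
\end{lemma}

\begin{proof}
Let $h$ be the least integer with $b^h\geq3(N+3)$. Then $1\leq h<N$ for large $N$. For each vertex of $\mathbb T_d$ at level $N-h$, mark one of its descendants at level $N$. At each marked vertex delete two children with all their descendants, and attach an ordinary loop. The resulting graph is infinite and $d$-regular, and $p_N=b^{-h}\geq1/(3b(N+3))$.

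To bound its spectral radius we assign to each vertex $v\neq o$ a number $z_v=b^{-1/2}(1+1/t_v)$ as follows.
\begin{itemize}
\item If $v$ is marked, $t_v=t_0:=(b-2\sqrt b+2)/(2\sqrt b-2)$.
\item If $v$ is unmarked and has no marked descendant, $t_v=\infty$.
\item If $N-h\leq|v|<N$ and $v$ has a marked descendant, $t_v=bt_w-1$, where $w$ is the child leading to it.
\item If $|v|<N-h$, then $t_v=t_w-1$, where $w$ is any child.
\end{itemize}
We have $t_0-\frac1{b-1}\geq\frac13$, because $t_0=\sqrt2$ for $b=2$ and $t_0\geq1$ always. So at level $N-h$
$$t_v=b^h\Big(t_0-\frac1{b-1}\Big)+\frac1{b-1}\geq N+3 .$$
Thus all $t_v$ are positive, and $t_v\geq3$ at level one. A direct substitution in each of the four cases gives
$$\frac1{z_v}+2\cdot\one_{\{v\text{ marked}\}}+\sum_{w\text{ child of }v}z_w=2\sqrt b .$$
At the root, $\sum_wz_w\leq\frac43(b+1)b^{-1/2}\leq2\sqrt b$.

Let $\varphi(o)=1$, and let $\varphi(v)$ be the product of the numbers $z$ along the path from $o$ to $v$. Then $\varphi>0$ and $P_{\mathcal G}\varphi\leq\rho\varphi$. By the Schur test the graph is Ramanujan.
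\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cycles}]
Lift the walk to $\mathbb T_d$ and let $Y_j$ be its distance from $o$ at time $j$. Given $Y_j=m$, its position is uniform on the sphere. Hence
$$q_j=\sum_m\Prob(Y_j=m)\,p_m .$$
Away from $0$ the process $Y$ has independent steps $\pm1$ of mean $(d-2)/d\geq1/3$, and from $0$ it moves to $1$. We need three standard estimates.
\begin{enumerate}
\item $\Prob(Y_j\leq j/6)\leq e^{-j/72}$, by Hoeffding's inequality.
\item $\sum_j\Prob(Y_j=m)\leq3$, because after each visit to $m$ the process never returns with probability at least $1/3$.
\item $\sup_m\Prob(Y_n=m)=O_d(n^{-1/2})$. Indeed, by (1), outside an event of exponentially small probability $Y$ avoids $0$ from time $\lfloor n/2\rfloor$ on. Then $Y_n-Y_{\lfloor n/2\rfloor}$ agrees with a sum of $\lceil n/2\rceil$ independent steps, which is independent of $Y_{\lfloor n/2\rfloor}$ and has atoms of size $O_d(n^{-1/2})$.
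\end{enumerate}
It follows that
$$q_n\leq e^{-n/72}+O_d(n^{-1/2})\sum_{m>n/6}p_m,\qquad \sum_{j\geq n}q_j\leq\sum_{j\geq n}e^{-j/72}+3\sum_{m>n/6}p_m .$$
Lemma \ref{l.sphere} now gives both upper bounds.

For the lower bounds we use Lemma \ref{l.sharp}. The process $Y$ almost surely visits $n$, and cannot do so before time $n$. So the graph with $N=n$ has $\sum_{j\geq n}q_j\geq p_n\geq c_d/n$. By the central limit theorem, for large $n$ there is $N\in[n/6,n]$ with $\Prob(Y_n=N)\geq c'_dn^{-1/2}$. The graph for this $N$ has $q_n\geq\Prob(Y_n=N)\,p_N\geq c_dn^{-3/2}$.
\end{proof}

\end{document}
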